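# Snarks with more than one odd cycle per twelve vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every even $k\ge 2$ we construct a cyclically 4-edge-connected snark of girth 5 with oddness exactly $k$ and at most $11.8k$ vertices. The best previous asymptotic ratio of order to oddness was 13, which had improved Hägglund's 15. We also lower the ratio for cyclically 5-edge-connected snarks from 25 to 21.8. The proofs use no computer.

## 1. Known and new results

A *snark* is a cyclically 4-edge-connected cubic graph with no 3-edge-colouring. The *oddness* $\omega(G)$ of a bridgeless cubic graph $G$ is the least number of odd cycles in a 2-factor of $G$. Following [8], put
$$A^j_\omega=\liminf_{|V(G)|\to\infty}\frac{|V(G)|}{\omega(G)},$$
where $G$ ranges over cyclically $j$-edge-connected snarks.

The main theorem of Hägglund [5] yields snarks with $90m$ vertices and oddness at least $6m$, so $A^4_\omega\le 15$. Lukoťka, Máčajová, Mazák and Škoviera [8] proved
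$$A^4_\omega\le 13,\qquad A^5_\omega\le 25,$$
and Markström [9] gave further constructions with ratio 13. To my knowledge these are the best previous upper bounds.

In the other direction, every snark other than the Petersen graph has at least $\frac{35}{6}\omega$ vertices, by Candráková and Lukoťka [2]. The smallest snarks with cyclic connectivity 4 and oddness 4 have 44 vertices, by Goedgebeur, Máčajová and Škoviera [3].

We improve both upper bounds.

**Theorem 1.** For every even $k\ge 2$ there is a cyclically 4-edge-connected snark $G_k$ of girth 5 with $\omega(G_k)=k$ and the following order.

| $k$ | $10m$ | $10m+2$ | $10m+4$ | $10m+6$ | $10m+8$ |
|---|---|---|---|---|---|
| order of $G_k$ | $118m$ | $118m+18$ | $118m+44$ | $118m+70$ | $118m+92$ |

In particular, $G_k$ has at most $59k/5$ vertices, and $A^4_\omega\le 11.8$.

**Theorem 2.** For every $m\ge1$ there is a cyclically 5-edge-connected snark with $218m$ vertices and oddness at least $10m$. Hence $A^5_\omega\le 21.8$.

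Hägglund defines $q_k$ as the maximum of $k/|V(G)|$ over snarks of oddness at least $k$. His Problem 2 asks for the largest constant that bounds $q_k$ from below for all even $k$. He obtains $1/18$, and the construction of [8] gives $1/13$. Theorem 1 gives $q_k\ge 5/59$ for every even $k$.

**Method and credit.** We use the fragments $I,H,T,N$ of the Petersen graph from [8], with the names they have in [4]. The bounds in [5] and the bounds 13 and 25 in [8] come from *resistance*, the number of deletions needed to make a graph colourable. Our arguments work with 2-factors directly, and we claim no improvement for resistance. Petersen fragments were used before to force oddness above resistance; see [1, 7, 10].

The main new ingredient is Lemma 5. It joins two 4-poles using only four extra vertices, and it recovers the odd cycle that each 4-pole could otherwise save.

## 2. Labellings

A *multipole* is a cubic graph in which some edges, called *semiedges*, have only one end. Two semiedges can be *joined* to form an edge. Deleting a vertex leaves semiedges at its neighbours, and *cutting* an edge turns it into two semiedges. The semiedges are grouped into sets called *connectors*.

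For a vertex set $S$, let $\delta(S)$ be the number of edges and semiedges with exactly one end in $S$. If $S$ induces a forest with $p$ components, then $\delta(S)=|S|+2p$.

We write $P$ for the Petersen graph. It has girth 5, is cyclically 5-edge-connected, and is not 3-edge-colourable. Each of its 2-factors consists of two 5-cycles.

Write $\mathbb Z_2\times\mathbb Z_2=\{0,a,b,c\}$. A *labelling* of a multipole $X$ assigns $a$, $b$ or $c$ to every edge and semiedge so that each vertex meets the label $a$ exactly once. A vertex is a *defect* if its other two labels are equal. Let $d(X)$ be the number of defects. The *flow* through a connector is the sum of its labels.

The labels at a vertex sum to $a$ if it is a defect, and to $0$ otherwise. Summing over all vertices gives a form of the usual parity lemma:
$$\text{the labels of the semiedges of }X\text{ sum to }d(X)\,a. \tag{1}$$

In a cubic graph $G$, the edges not labelled $a$ form a 2-factor, and every odd cycle of it contains a defect. Conversely, any 2-factor can be labelled with one defect on each odd cycle and no others. Therefore **$\omega(G)$ is the minimum of $d(G)$ over all labellings**. By (1), $d(G)$ is always even.

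We also use the standard fact that an assignment of nonzero elements summing to $0$ at every vertex is a 3-edge-colouring.

## 3. Dipoles

A *dipole* is a multipole with a left and a right connector, each of size two. Given a labelling, let $\ell$ and $r$ be their flows. By (1), $\ell+r=d\,a$, so there are two possibilities.

- The dipole is *even*: $\ell,r\in\{0,a\}$.
- The dipole is *odd*: $\ell,r\in\{b,c\}$. Equivalently, each connector contains the label $a$ exactly once.

Let $\alpha\in\{0,1,2\}$ be the number of connectors with flow $a$. In the odd case $\alpha=0$. In the even case, (1) gives
$$d\equiv\alpha \pmod 2. \tag{2}$$

Let $I$ be obtained from $P$ by deleting two adjacent vertices $u,v$, each of which gives one connector. This is Hägglund's 4-pole $B$. Explicitly, $I$ is the cycle $v_0v_1\dots v_7$ with chords $v_0v_4$ and $v_2v_6$. Its connectors are at $\{v_1,v_5\}$ and $\{v_3,v_7\}$.

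Let $H$ be obtained from $P$ by cutting two edges of a perfect matching, each of which gives one connector. Thus $I$ has 8 vertices and $H$ has 10.

Say that a dipole has *type* $(e,o)$ if every even labelling has $d\ge e-\alpha$ and every odd labelling has $d\ge o$.

**Lemma 3.** Every even labelling of $I$ has $d\ge\alpha$, and every odd labelling of $I$ has $d\ge1$. The dipole $H$ has type $(2,0)$.

*Proof.* Suppose $I$ has no defect. Then $\ell=r$. If this flow were nonzero, we could restore $u,v$ and give $uv$ the label $\ell$, which would colour $P$. So $d\ge1$ unless $\ell=r=0$. Together with (2), this proves both claims about $I$.

Consider an even labelling of $H$. If $\alpha=0$, the two halves of each cut edge have equal labels. Then $d\ne0$ because $P$ is uncolourable, and so $d\ge2$ by (2). If $\alpha=1$, then $d\ge1$ by (2). The other cases are trivial. ∎

The *chain* $X_1X_2\cdots X_n$ is the dipole obtained by joining the right connector of each $X_j$ to the left connector of $X_{j+1}$. Joining the two remaining connectors to each other gives a cubic graph, the *ring* $[X_1X_2\cdots X_n]$. Connectors may be joined by either bijection.

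**Lemma 4.** Consider a chain or ring consisting of $i$ copies of $I$ and further dipoles of types $(e_1,o_1),\dots,(e_p,o_p)$. Suppose that each connector of each further dipole is joined to a copy of $I$. Put $E=\sum e_j$ and $O=i+\sum o_j$.

1. For a chain, even labellings have $d\ge E+\alpha$ and odd labellings have $d\ge O$.
2. For a ring, every labelling has $d\ge\min(E,O)$.

*Proof.* Consecutive members share a flow, so the members are either all odd or all even. If all are odd, add their bounds.

If all are even, adding the bounds gives $E$, plus the values of $\alpha$ for the copies of $I$, minus the values of $\alpha$ for the further dipoles. Each connector that contributes $-1$ is joined to a connector of a copy of $I$ that contributes $+1$. In a chain, the two free connectors belong to copies of $I$ and contribute the additional term $\alpha$. ∎

For an even integer $s$, call a dipole an *$s$-block* if its even labellings have $d\ge s+\alpha$ and its odd labellings have $d\ge s-1$. By Lemmas 3 and 4,
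$$A=IHIHI$$
is a 4-block with 44 vertices.

### Joining two blocks

Given dipoles $X$ and $Y$, define a dipole $K(X,Y)$ by adding four vertices $x_1,x_2,x_3,x_4$ as follows.

- Attach the connectors of $X$ to $\{x_1,x_3\}$ and $\{x_2,x_4\}$.
- Attach the connectors of $Y$ to $\{x_1,x_4\}$ and $\{x_2,x_3\}$.
- Give each $x_i$ one semiedge. The connectors of $K(X,Y)$ are at $\{x_1,x_2\}$ and $\{x_3,x_4\}$.

Each of the three partitions of $\{x_1,\dots,x_4\}$ into pairs is used exactly once. Equivalently, $K(X,Y)$ arises from $I$ by replacing the adjacent vertices $v_0,v_4$ with $X$, and the adjacent vertices $v_2,v_6$ with $Y$.

**Lemma 5.** If $X$ is an $s$-block and $Y$ is a $t$-block, then $K(X,Y)$ has type $(s+t,\,s+t)$.

*Proof.* Write $K=K(X,Y)$ and fix a labelling. Let $z$ be the number of defects among the $x_i$. We must show that
$$d(K)+\alpha(K)=d(X)+d(Y)+z+\alpha(K)\ \ge\ s+t. \tag{3}$$

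Call $X$ *deficient* if $d(X)=s-1$, and call $Y$ deficient if $d(Y)=t-1$. If neither is deficient, (3) holds. By symmetry, assume that $X$ is deficient.

A deficient block is odd and has an odd number of defects, so its two flows are $b$ and $c$. Hence:

> (∗) A deficient block has exactly two semiedges not labelled $a$, one in each connector, and their labels differ.

Divide the twelve edges and semiedges at the $x_i$ into three *groups*: those going to $X$, those going to $Y$, and the semiedges of $K$. Each group has one member at each $x_i$ and consists of the two connectors of $X$, $Y$ or $K$. Call a group odd or even according to that dipole. Exactly four of the twelve labels are $a$, and an odd group contains two of them.

*Case 1: $Y$ and $K$ are both even.* Then $d(Y)\ge t$, so the left side of (3) is at least $s+t-1$. It is even by (2), and $s+t$ is even. So (3) holds.

*Case 2: a second group is odd.* Then the third group contains no label $a$, so it is even.

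Let $U$ be the pair of vertices $x_i$ whose edge to $X$ is not labelled $a$, and let $U'$ be the complementary pair. The second odd group has label $a$ exactly at the vertices of $U$. Thus $U$ meets both connectors of each odd group. It follows that $\{U,U'\}$ is the partition belonging to the third group.

By (∗), the two edges from $U$ to $X$ have labels $b$ and $c$. If neither vertex of $U$ is a defect, the members of the third group at these vertices have labels $c$ and $b$. Therefore:

> (∗∗) Either $U$ contains a defect, or the connector of the third group at $U$ has flow $a$.

Suppose the third group belongs to $Y$. Then $z+\alpha(Y)\ge1$ and $d(Y)\ge t+\alpha(Y)$, which gives (3).

Suppose instead that it belongs to $K$. Then $z+\alpha(K)\ge1$, which gives (3) unless $Y$ is deficient. If $Y$ is deficient, its two edges not labelled $a$ go to $U'$. Applying (∗) to $Y$ shows that (∗∗) holds for $U'$ as well. Hence $z+\alpha(K)\ge2$, and (3) follows. ∎

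## 4. Proof of Theorem 1

From now on let
$$K=K(A,A),\qquad R=KIHI.$$
By Lemma 5, $K$ has type $(8,8)$. It has 92 vertices, so $R$ has 118. Each occurrence of $R$ in a chain or ring adds 10 to both $E$ and $O$ in Lemma 4. Write $R^m$ for a chain of $m$ copies of $R$, omitted when $m=0$.

### The graphs and the lower bound on oddness

For four residue classes of $k$, the graph $G_k$ is a ring.

| $k$ | $G_k$ | order | $E$ | $O$ |
|---|---|---|---|---|
| $10m$ | $[R^m]$ | $118m$ | $k$ | $k$ |
| $10m+2$ | $[HI\,R^m]$ | $118m+18$ | $k$ | $k-1$ |
| $10m+4$ | $[A\,R^m]$ | $118m+44$ | $k$ | $k-1$ |
| $10m+6$ | $[IHI\,A\,R^m]$ | $118m+70$ | $k$ | $k-1$ |

Written in the letters $I,H,K$, each ring satisfies the hypothesis of Lemma 4. Thus every labelling has at least $k-1$ defects. The number of defects is even, so $\omega(G_k)\ge k$.

For $k=10m+8$, Lemma 4 shows that $AR^m$ is a $(10m+4)$-block. Obtain $G_k$ from $K(AR^m,A)$ by joining its semiedges to form the edges $x_1x_2$ and $x_3x_4$. This graph has $118m+92$ vertices. A labelling of $G_k$ gives a labelling of $K(AR^m,A)$ in which both flows are $0$. By Lemma 5 it has at least $k$ defects.

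### The oddness is exactly $k$

For any two labels, equal or not, $I$ has a defect-free labelling with the first label on both left semiedges and the second on both right semiedges. Up to permuting the labels, there are two cases.

- For equal labels, alternate $b,c$ on the 8-cycle and label everything else $a$.
- For distinct labels, label the path $v_1v_2v_3v_4v_0v_7v_6v_5$ with $c,b,c,b,c,b,c$. Label the semiedges at $v_1,v_5$ with $b$, and everything else with $a$.

The dipole $H$ has a labelling with two defects and all semiedges labelled $a$: give the label $a$ to the perfect matching used to define it.

Hence $A$ has a labelling with four defects in which all four semiedges carry any one prescribed label. Prescribe $b$ for one copy of $A$ and $c$ for the other. This gives a labelling of $K$ with eight defects and all semiedges labelled $a$.

In the four rings, label all edges between consecutive members $I,H,K$ with $a$ and use these labellings. This produces exactly $E=k$ defects.

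For $k=10m+8$, label $AR^m$ in the same way, with $10m+4$ defects and all semiedges labelled $b$. Label the other copy of $A$ with four defects and all semiedges labelled $c$. Label $x_1x_2$ and $x_3x_4$ with $a$. Again there are exactly $k$ defects.

### Cyclic connectivity

This is a standard argument for joins across 4-edge-cuts. A loopless cubic graph is cyclically 4-edge-connected if and only if $\delta(S)\ge4$ whenever $S$ and its complement both have at least two vertices.

Call a loopless multipole with four semiedges *good* if it has at least three vertices and $\delta(S)\ge4$ for every set $S$ of at least two vertices. Suppose the vertices of a good multipole are split into nonempty parts $S,S'$ with $\gamma$ edges between them. Then $2\gamma+4=\delta(S)+\delta(S')\ge7$, so $\gamma\ge2$.

**(a)** *Joining the four semiedges of one good multipole to those of another gives a cyclically 4-edge-connected graph.*

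A cut that splits both multipoles has at least $2+2$ edges. For any other cut, one side lies within one of the multipoles, and goodness applies.

**(b)** *In a cyclically 4-edge-connected cubic graph with at least six vertices, deleting two adjacent vertices leaves a good multipole.*

This is immediate from the criterion above. By (a), replacing two adjacent vertices with a good multipole therefore preserves cyclic 4-edge-connectivity.

**(c)** *A chain $XY$ of good dipoles is good.*

Let $|S|\ge2$. If $S$ lies within $X$ or within $Y$, or if it splits both, then $\delta(S)\ge4$. Otherwise $S$ contains all of one dipole, say $X$, and meets $Y$. Then $\delta(S)$ counts the two free semiedges of $X$. It also counts either the two free semiedges of $Y$ or at least two edges inside $Y$.

**(d)** *The dipoles $I$, $H$, $A$ and $K$ are good.*

For $I$, use (b). Cutting edges does not decrease $\delta$, so sets of 2 to 8 vertices of $H$ have $\delta\ge4$, as they do in $P$. Sets of 9 vertices have $\delta\ge5$, and the whole vertex set has $\delta=4$. So $H$ is good, and $A$ is good by (c). Finally, $K$ arises from $P$ by replacing each of the pairs $v_0,v_4$ and $v_2,v_6$ with $A$, and then deleting $u,v$. It is good by (b).

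Each of our rings is a join of two good chains, so (a) applies. For $k=10m+8$, start with the 8-cycle together with its four long diagonals, which is cyclically 4-edge-connected. The graph $G_k$ arises by replacing the ends of two diagonals with $AR^m$ and $A$, so (b) applies.

### Girth

The copies of $I$ and $H$ have no cycles shorter than 5, and $I$ contains a 5-cycle. Removing all copies of $I$ from $G_k$ leaves copies of $H$, isolated vertices, and possibly two isolated edges. So a cycle of length at most 4 would have to enter and leave a copy of $I$.

The four attachment vertices of $I$ are pairwise nonadjacent, so such a cycle has at least three vertices in that copy. No vertex outside the copy has two neighbours in it, so the cycle has at least two vertices outside. This is a contradiction. Hence $G_k$ has girth 5, and Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

The ratio 25 in [8] comes from an uncolourable multipole with 25 vertices. We arrange four such multipoles so that nine further vertices force a fifth defect. The construction is a superposition in the sense of Kochol [6].

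### The pieces

Obtain $T$ from $P$ by deleting a vertex $v$ and cutting an edge whose ends are both at distance 2 from $v$. It has 9 vertices, a 3-connector coming from $v$, and a 2-connector coming from the cut edge.

Obtain $N$ from $P$ by deleting a path on three vertices. It has 7 vertices, two 2-connectors coming from the ends of the path, and a 1-connector coming from its middle vertex.

Since $P$ is uncolourable, (1) implies the following two well-known facts.

- If $T$ has no defect, its two flows are equal and nonzero. If they were zero, we could restore the vertex and the edge and colour $P$.
- If $N$ has no defect, one of its 2-connectors has flow $0$. Otherwise we could restore the path, label its edges with the two flows, and colour $P$.

Let $L$ be obtained by joining the 2-connector of a copy of $T$ to each 2-connector of $N$. It has 25 vertices. Let $\ell,r$ be the flows through its left and right 3-connectors, and let $z$ be the label of its remaining semiedge.

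**Lemma 6.** Every labelling has $d(L)\ge1$. If $d(L)=1$, then $\ell\ne0$ and $r\ne0$.

*Proof.* The two facts show that $d(L)\ge1$. Suppose there is exactly one defect. If it lies in $N$, both copies of $T$ are defect-free, so $\ell,r\neq0$.

Suppose it lies in the left copy of $T$. Then $r\ne0$, and the right 2-connector of $N$ has flow $r$. So the left 2-connector of $N$ has flow $0$, and (1) applied to the left copy of $T$ gives $\ell=a$. The remaining case is symmetric. ∎

### The graph

A *unit* consists of four copies $L_1,\dots,L_4$ of $L$ and nine vertices $t_1,\dots,t_4,y_0,\dots,y_4$. It has 109 vertices. Arrange $2m$ units cyclically, and let $L_5$ denote the copy $L_1$ of the next unit. In each unit make the following connections.

1. For $1\le i\le4$, join two semiedges of the right connector of $L_i$ to two semiedges of the left connector of $L_{i+1}$. Attach the remaining semiedge of each of these connectors to $t_i$.
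2. Join the 1-connectors of $L_1$ and $L_2$, and those of $L_3$ and $L_4$.
3. Add the edges $t_iy_i$ for $1\le i\le4$, and the *pentagon* with edges $y_iy_{i+2}$, indices modulo 5.

Finally, join the vertices $y_0$ of opposite units by an edge. The result is a cubic graph $G$ with $218m$ vertices.

### Oddness

Fix a labelling of $G$ and a unit $U$. Write $\ell_i,r_i,z_i$ for the three flows of $L_i$. Let $\varepsilon=1$ if $\ell_1=0$, and $\varepsilon=0$ otherwise. Define $\varepsilon'$ in the same way from $\ell_5$. We claim that
$$d(U)-\varepsilon+\varepsilon'\ge5. \tag{4}$$
Summing (4) over all units gives $d(G)\ge10m$, as required.

Suppose (4) fails. By Lemma 6, $d(L_1)\ge1+\varepsilon$ and $d(L_i)\ge1$ for $i=2,3,4$. So equality holds in all four of these inequalities, $\ell_5\neq0$, and no $t_i$ or $y_i$ is a defect.

Put $\ell_1^*=\ell_1+\varepsilon a$, which is nonzero. By (1),
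$$\ell_1^*+r_1+z_1=a,\qquad \ell_i+r_i+z_i=a\quad(i=2,3,4).$$
Let $s_i$ be the label of $t_iy_i$. Since $t_i$ is not a defect, $r_i+\ell_{i+1}+s_i=0$. Using $z_1=z_2$ and $z_3=z_4$, we obtain
$$\ell_1^*+r_2+s_1=0,\quad r_2+\ell_3+s_2=0,\quad \ell_3+r_4+s_3=0,\quad r_4+\ell_5+s_4=0.$$
By Lemma 6, the elements $r_2,\ell_3,r_4$ are nonzero.

Draw $P$ with outer cycle $t_0t_1\dots t_4$, spokes $t_iy_i$ and inner edges $y_iy_{i+2}$. Label $t_0t_1,t_1t_2,\dots,t_4t_0$ with $\ell_1^*,r_2,\ell_3,r_4,\ell_5$, in this order. Label the edges at the $y_i$ as in $G$.

All labels are nonzero. They sum to $0$ at every vertex other than $t_0$, and hence also at $t_0$. This colours $P$, a contradiction. So (4) holds.

### Girth

Call the copies of $T$ and $N$ *pieces*. The five semiedges of a piece are at five distinct vertices, and vertices belonging to the same connector are nonadjacent. In $G$, no vertex outside a piece has two neighbours in it.

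A cycle of length at most 4 cannot lie within a piece. It cannot avoid all pieces either, since the only such cycles are the pentagons. So it would be a 4-cycle $ww'u'u$ with $w,w'$ in a piece and $u,u'$ outside it. The edges $wu$ and $w'u'$ would belong to different connectors.

If the piece is a copy of $N$, then $u,u'$ lie in two of the three pieces adjacent to it. No edge joins two of those pieces.

If the piece is a copy of $T$, then one of $u,u'$ lies in the adjacent copy of $N$. The other is some $t_i$ or lies in a copy of $T$ belonging to another $L$. Again they are nonadjacent. So $G$ has girth 5.

### Cyclic connectivity

Every set of at least three vertices of a piece has $\delta\ge5$. For sets of 3 to 7 vertices this is inherited from $P$. In $T$, sets of 8 vertices have $\delta\ge6$, and the whole vertex set has $\delta=5$. Thus if a piece is split into two nonempty parts with $\gamma$ edges between them, then $2\gamma+5\ge3+5$, so $\gamma\ge2$.

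Suppose $\delta(S)\le4$ for some $S\subseteq V(G)$ such that $S$ and its complement both contain cycles. Choose $S$ with $\delta(S)$ minimum and, subject to that, splitting as few pieces as possible. Every vertex has at least two neighbours on its own side, since otherwise moving it would reduce the cut.

*Step 1: no piece is split.* Suppose a piece $X$ is split by $\gamma\ge2$ edges. Exchanging the two sides if necessary, we may assume that $X_1=X\cap S$ carries at most two of the five semiedges of $X$. Then $S'=S\setminus X_1$ satisfies
$$\delta(S')\le\delta(S)-\gamma+2\le\delta(S).$$
The set $S'$ is nonempty, because a subset of $X$ containing a cycle has $\delta\ge5$. By the choice of $S$, it contains no cycle. As $\delta(S')\le4$, it consists of one vertex or two adjacent vertices.

Each vertex of $S'$ has at least two neighbours in $S$ and at most one in $X$. So $S'$ consists of two adjacent vertices, each with one neighbour in $X_1$ and one outside $S$. Hence $\delta(X_1)=\gamma+2=\delta(S)\le4$. This gives $|X_1|\le2$ and $|S|\le4$, contradicting girth 5.

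*Step 2: all pieces lie on the same side.* Form a cubic graph $B$ from $G$ by deleting the two direct edges between the 3-connectors of each pair of consecutive copies of $L$, and contracting each $L$ to a vertex.

The graph $B$ can also be built from the $2m$-cycle with its long diagonals (three parallel edges if $m=1$). First replace every vertex by $P$ minus a vertex, and then replace each $t_1$ and $t_3$ by a triangle. These operations preserve 3-edge-connectivity, so $B$ is 3-edge-connected.

The pieces form a cyclic sequence $T,N,T,T,N,T,\dots$. If both sides contain pieces, at least two consecutive pairs are separated. Separating a pair $T,N$ costs two edges, and separating a pair $T,T$ costs at least three. So the cut consists of exactly the four edges of two pairs $T,N$. Placing each contracted $L$ on the side of its $N$ now gives a 2-edge-cut of $B$, a contradiction.

*Step 3.* We may now assume that $S$ meets no piece. Every vertex of $S$ has at least two neighbours in $S$, so $S$ contains no $t_i$ and is a union of pentagons. A single pentagon has $\delta=5$, and two or more pentagons send at least eight edges to the vertices $t_i$. This contradicts $\delta(S)\le4$.

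Thus $G$ is cyclically 5-edge-connected, and Theorem 2 is proved. ∎
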